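# Multifractal tubes without the renewal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsen determined the asymptotic behaviour of the multifractal tube volumes of a self-similar measure. His proof establishes a power-saving bound for the overlaps between the tubes around the pieces of the support, and then applies a renewal theorem. We give a short proof that needs neither step. The overlap term has constant sign, and this is enough for a maximum principle to give convergence. The formulas for the limits then follow by telescoping. The proof uses only standard measure theory. It works under the Open Set Condition for every real exponent for which the tube volumes are finite, so the Strong Separation Condition previously assumed for negative exponents is unnecessary.

## Contents

**Part 1: Statements of Results**

1. Fractal tubes
2. Multifractal tubes
3. Multifractal tube measures

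**Part 2: Proofs of the Results from Section 2**

4. Proving that $\lambda_q$ has constant sign near $0$
5. Proving that $F$ is continuous
6. Proving that $Z$ is bounded and uniformly continuous
7. Proving that $Z(t)-\Pi(t)\to0$
8. Proof of Theorem 2.1

**Part 3: Proof of the Result from Section 3**

9. Proof of Corollary 3.1

# Part 1: Statements of Results

## 1. Fractal tubes

For $E\subseteq\mathbb R^d$ and $r>0$, let $B(E,r)=\{x\mid \operatorname{dist}(x,E)<r\}$ be the open tube of width $r$ around $E$, and let $\mathcal L^d$ be Lebesgue measure. If $E$ is a convex body, then $\mathcal L^d(B(E,r))$ is Steiner's polynomial in $r$. For a fractal of dimension $t$ one asks instead whether $r^{t-d}\mathcal L^d(B(E,r))$ converges as $r\searrow0$. The limit is called the Minkowski content of $E$.

Following work of Lalley [Lal] and Falconer [Fa], Gatzouras [Ga] answered this question for self-similar sets satisfying the Open Set Condition. The limit exists when the contraction ratios are non-arithmetic, and it always exists after logarithmic averaging. Winter [Wi1, Wi2] obtained local versions and further formulas for the limit. All these proofs rest on the renewal theorem.

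## 2. Multifractal tubes

**2.1. Multifractal tubes of general measures.** Olsen [Ol2] weights each point of the tube by the mass near it. For a Borel measure $\mu$ and $q\in\mathbb R$, the multifractal Minkowski volume is
$$
V^q_{\mu,r}(E)=\frac1{r^d}\int_{B(E,r)}\mu(B(x,r))^q\,d\mathcal L^d(x).
$$
The associated content and average content are
$$
M^{q,t}_\mu(E)=\lim_{r\searrow0}r^tV^q_{\mu,r}(E),\qquad
M^{q,t}_{\mu,\mathrm{ave}}(E)=\lim_{r\searrow0}\frac1{-\log r}\int_r^1s^tV^q_{\mu,s}(E)\,\frac{ds}s .
$$
The set $E$ is called $(q,t)$ multifractal Minkowski measurable if the first limit exists, and averagely so if the second exists. Taking $q=0$ gives the notions of Section 1. Related moments were studied earlier with renewal theory by Lau & Wang [LaWa] (for $q=2$) and by Olsen [Ol1] (covering and packing moments).

**2.2. Multifractal tubes of self-similar measures.** Let $S_1,\dots,S_N$ be similarities of $\mathbb R^d$ with ratios $r_i\in(0,1)$, and let $p_1,\dots,p_N>0$ have sum $1$. Let $K$ and $\mu$ be the non-empty compact set and the probability measure determined by
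$$
K=\bigcup_iS_iK,\qquad \mu=\sum_ip_i\,\mu\circ S_i^{-1};\tag{2.1}
$$
the support of $\mu$ is $K$, see [Hu].

The Open Set Condition (OSC) asks for a non-empty bounded open set $U$ whose images $S_iU$ are pairwise disjoint subsets of $U$. It implies $K\subseteq\overline U$. The Strong Separation Condition (SSC) asks in addition that the closures of the $S_iU$ be disjoint.

Define $\beta(q)$ and $\chi_q$ by
$$
\sum_ip_i^qr_i^{\beta(q)}=1,\qquad \chi_q=-\sum_ip_i^qr_i^{\beta(q)}\log r_i .
$$
The following theorem contains the main theorem of [Ol2], which is Theorem 3.3 there.

**Theorem 2.1.** *Assume the OSC. Let $q\in\mathbb R$ satisfy*
$$
V^q_{\mu,1}(K)<\infty,\tag{2.2}
$$
*which is automatic for $q\ge0$. Then $V^q_{\mu,r}(K)$ is finite for all $r>0$. Put*
$$
\lambda_q(r)=V^q_{\mu,r}(K)-\sum_ip_i^q\,\mathbf 1_{(0,r_i]}(r)\,V^q_{\mu,r/r_i}(K),\qquad
c_q=\frac1{\chi_q}\int_0^1r^{\beta(q)}\lambda_q(r)\,\frac{dr}r .
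$$
*The integral converges absolutely, and the following holds.*

*(1) The non-arithmetic case. If the group generated by $\log r_1^{-1},\dots,\log r_N^{-1}$ is not discrete, then*
$$
r^{\beta(q)}V^q_{\mu,r}(K)\to c_q\quad\text{as }r\searrow0 .
$$
*Thus $M_\mu^{q,\beta(q)}(K)$ exists and equals $c_q$.*

*(2) The arithmetic case. If this group is $u\mathbb Z$ with $u>0$, then*
$$
r^{\beta(q)}V^q_{\mu,r}(K)-\pi_q(r)\to0\quad\text{as }r\searrow0,
$$
*where $\pi_q$ is given by the absolutely convergent series*
$$
\pi_q(r)=\frac u{\chi_q}\sum_{n\in\mathbb Z,\ re^{nu}\le1}(re^{nu})^{\beta(q)}\lambda_q(re^{nu}).
$$
*The function $\pi_q$ is continuous and satisfies $\pi_q(e^ur)=\pi_q(r)$.*

*In both cases $M^{q,\beta(q)}_{\mu,\mathrm{ave}}(K)$ exists and equals $c_q$.*

**Comment. The hypotheses.** Olsen assumes either (i) the OSC and $q\ge0$, or (ii) the SSC. He does not list (2.2), but it is implicit in his statement, where $\lambda_q$ is real valued and $\lambda_q(1)=V^q_{\mu,1}(K)$.

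The condition is also necessary. If it fails, then $V^q_{\mu,r}(K)=\infty$ for every $r$, by Proposition 5.3. This can happen even under the SSC. For the usual measure on the middle-third Cantor set and $\alpha=\log2/\log3$, we have $0<\mu(B(h-1,1))\le2h^\alpha$ for $0<h<1$. Hence (2.2) fails for $q\le-1/\alpha$.

So Theorem 2.1 covers every case in which Olsen's statement is meaningful, and it replaces the SSC by the OSC for $q<0$.

**2.3. How is Theorem 2.1 proved?** The proof in [Ol2, Sections 6–9] bounds $\lambda_q$ by overlap integrals, bounds these by sums over strings that avoid a fixed substring, and proves a power saving for the sums. It uses Schief's theorem that $U$ can be chosen to meet $K$, results of Graf and Mattila on self-similar measures, and the renewal theorem of Levitin & Vassiliev.

We use none of these results, and we need no rate of decay for $r^{\beta(q)}\lambda_q(r)$. Write $Z(t)=r^{\beta(q)}V^q_{\mu,r}(K)$ with $r=e^{-t}$. The proof has four steps.

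* The function $a\mapsto a^q$ is subadditive or superadditive. So $Z$ stays on one side of a fixed average of its earlier values (Section 4).
* The function $Z$ is bounded and uniformly continuous (Sections 5–6). The OSC enters only here, through a volume count.
* Any function with these two properties is asymptotically constant or periodic (Section 7).
* Telescoping identifies the limit (Section 8).

The individual devices are classical. Sub- and superadditivity of $a^q$ underlie the proof by Peres & Solomyak [PeSo] that $L^q$ dimensions exist, and for $q=0$ the sign is just subadditivity of volume. The volume count is Hutchinson's [Hu]. Lemma 5.2 adapts Kneser's contraction towards nearest points [Kn]. Proposition 7.1 is a continuous form of Copson's theorem on sequences [Co], and convolution inequalities of this type were studied by Essén [Es]. Its Claim 2 is the device of Erdős, Feller & Pollard [ErFePo]. The contribution here is to show that these devices make the overlap estimates unnecessary. We prove everything we need from them.

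## 3. Multifractal tube measures

The constant sign also gives a local form of the theorem. Olsen's tube measures are
$$
\mathcal I^q_{\mu,r}(E)=\frac1{r^d}\int_{E\cap B(K,r)}\mu(B(x,r))^q\,d\mathcal L^d(x).
$$
Let $\nu_q$ be the self-similar probability measure with maps $S_i$ and weights $p_i^qr_i^{\beta(q)}$.

**Corollary 3.1.** *Under the hypotheses of Theorem 2.1, every continuous $g:\mathbb R^d\to\mathbb R$ satisfies*
$$
r^{\beta(q)}\int g\,d\mathcal I^q_{\mu,r}-r^{\beta(q)}V^q_{\mu,r}(K)\int g\,d\nu_q\to0\quad\text{as }r\searrow0.\tag{3.1}
$$
*Hence $r^{\beta(q)}\mathcal I^q_{\mu,r}\to c_q\nu_q$ weakly in the non-arithmetic case, and the logarithmic averages of these measures tend weakly to $c_q\nu_q$ in both cases. If $q\ge0$ or the SSC holds, then also $\mathcal I^q_{\mu,r}/V^q_{\mu,r}(K)\to\nu_q$ weakly.*

These are the weak limits in [Ol2, Theorems 4.1 and 4.2], where the limit is expressed as a normalized multifractal Hausdorff measure. We do not revisit that description, or the separate theory of symbolic volumes and zeta-functions in [Ol2, Section 5].

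# Part 2: Proofs of the Results from Section 2

## 4. Proving that $\lambda_q$ has constant sign near $0$

Fix $q$ and write
$$
\beta=\beta(q),\qquad w_i=p_i^qr_i^\beta,\qquad t_i=\log r_i^{-1},\qquad \tau=\max_it_i .
$$
Thus $\sum_iw_i=1$. Let $r_{\min}$ and $r_{\max}$ be the smallest and largest ratios. For a string $\mathbf i=i_1\dots i_n$, put $S_{\mathbf i}=S_{i_1}\circ\dots\circ S_{i_n}$, and let $r_{\mathbf i},p_{\mathbf i},w_{\mathbf i}$ be the corresponding products. Integrals over subsets of $\mathbb R^d$ are taken with respect to $\mathcal L^d$ unless another measure is shown.

Put $\varphi(a)=a^q$ for $a>0$, and $\varphi(0)=0$ for every $q$. Define
$$
m_r(x)=\mu(B(x,r)),\qquad f_r=r^{\beta-d}\varphi(m_r),\qquad F(r)=\int f_r\in(0,\infty].
$$
Since $m_r$ is positive exactly on $B(K,r)$, we have $F(r)=r^\beta V^q_{\mu,r}(K)$.

Let $m_{\mathbf i,r}=p_{\mathbf i}\,m_{r/r_{\mathbf i}}\circ S_{\mathbf i}^{-1}$. This function is positive exactly on $B(S_{\mathbf i}K,r)$, and (2.1) gives $m_r=\sum_im_{i,r}$. For every Borel set $E$, a change of variables gives
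$$
r^{\beta-d}\int_E\varphi(m_{\mathbf i,r})=w_{\mathbf i}\int_{S_{\mathbf i}^{-1}E}f_{r/r_{\mathbf i}}.\tag{4.1}
$$

**Proposition 4.1.** *If $q\le1$, then $F(r)\le\sum_iw_iF(r/r_i)$ for all $r>0$. If $q\ge1$, then the reverse inequality holds.*

*Proof.* If $a=\sum a_i$ is a finite sum of positive numbers, then $a^q=\sum a_ia^{q-1}$. This is at most $\sum a_i^q$ for $q\le1$, and at least $\sum a_i^q$ for $q\ge1$. Apply this to the non-zero terms of $m_r(x)=\sum_im_{i,r}(x)$, and integrate using (4.1). $\square$

## 5. Proving that $F$ is continuous

**Lemma 5.1.** *Fix $s>0$. For almost every $x$, either $m_r(x)=0$ for all $r$ near $s$, or $m_r(x)\to m_s(x)>0$ as $r\to s$.*

*Proof.* The first alternative holds if $\operatorname{dist}(x,K)>s$. The second holds if $\operatorname{dist}(x,K)<s$ and $\mu(\partial B(x,s))=0$. By Fubini's theorem, $\mu(\partial B(x,s))=0$ for almost every $x$.

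It remains to see that $D=\{x\mid\operatorname{dist}(x,K)=s\}$ is null. Each $x\in D$ lies on the boundary of a ball $B(y,s)$ with $y\in K$, and this ball misses $D$. So $D$ has no Lebesgue density points. $\square$

The next lemma is needed only for negative $q$, where $f_r$ may be unbounded.

**Lemma 5.2.** *If $q\le0$ and $L\ge0$, then $W_L(r)=r^{-d}\int(\varphi(m_r)-L)^+$ is non-increasing in $r$.*

*Proof.* Let $0<\theta<1$. For each $x$ choose a nearest point $Px\in K$, and put $Tx=\theta x+(1-\theta)Px$. Expanding
$$
|x-Px|^2+|y-Py|^2\le|x-Py|^2+|y-Px|^2
$$
gives $\langle Px-Py,x-y\rangle\ge0$. Hence $|Tx-Ty|\ge\theta|x-y|$, so $T$ has a $\theta^{-1}$-Lipschitz inverse on its image.

If $x\in B(K,r)$, then $|Tx-Px|<\theta r$ and $|Tx-x|<(1-\theta)r$. Thus $Px\in B(Tx,\theta r)\subseteq B(x,r)$, and so $0<m_{\theta r}(Tx)\le m_r(x)$. For each $a>0$, the map $T$ therefore sends $\{\varphi(m_r)>a\}$ into $\{\varphi(m_{\theta r})>a\}$. The Lipschitz bound gives
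$$
\mathcal L^d\{\varphi(m_r)>a\}\le\theta^{-d}\mathcal L^d\{\varphi(m_{\theta r})>a\}.
$$
Integrating over $a>L$ yields $W_L(r)\le W_L(\theta r)$. $\square$

**Proposition 5.3.** *Suppose that $F$ is finite at some point. Then $F$ is finite and continuous on $(0,\infty)$, and $(f_r)_{r\in J}$ is uniformly integrable for each compact interval $J\subseteq(0,\infty)$.*

*Proof.* Let $J=[a,b]$. All the $f_r$ with $r\in J$ vanish outside the bounded set $B(K,b)$. For $q\ge0$ they are uniformly bounded, which gives finiteness and uniform integrability.

Let $q<0$ and $F(\rho)<\infty$. Lemma 5.2 with $L=0$ shows that $F$ is finite on $[\rho,\infty)$. Proposition 4.1 extends this to $[r_{\max}\rho,\infty)$, and by repetition to $(0,\infty)$. Uniform integrability holds because $\sup_{r\in J}W_L(r)=W_L(a)\to0$ as $L\to\infty$.

In both cases, Lemma 5.1 shows that $f_r\to f_s$ almost everywhere as $r\to s$. Vitali's convergence theorem now gives $F(r)\to F(s)$. $\square$

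## 6. Proving that $Z$ is bounded and uniformly continuous

**Proposition 6.1.** *Assume the OSC and (2.2). Then $Z(t)=F(e^{-t})$ is bounded and uniformly continuous on $[0,\infty)$.*

*Proof.* We reduce every scale to the fixed interval $J=[\frac12,r_{\min}^{-1}]$. Put
$$
\omega(\delta)=\sup\Big\{\int_Ef_s\ \Big|\ s\in J,\ \mathcal L^d(E)\le\delta\Big\}.
$$
By Proposition 5.3, $\omega$ is bounded and $\omega(\delta)\to0$ as $\delta\to0$.

*Boundedness.* Let $0<r<1$. Let $\Sigma_r$ consist of the strings $\mathbf i$ with $r_{\mathbf i}\le r$ that have no proper prefix with this property. These strings satisfy $r_{\mathbf i}>r_{\min}r$. Iterating $\sum_iw_i=1$ and (2.1) gives
$$
\sum_{\mathbf i\in\Sigma_r}w_{\mathbf i}=1,\qquad m_s=\sum_{\mathbf i\in\Sigma_r}m_{\mathbf i,s}\quad(s>0).\tag{6.1}
$$

For $\mathbf i\in\Sigma_r$ put $A_{\mathbf i}=B(S_{\mathbf i}K,r)$. If $A_{\mathbf j}$ meets $A_{\mathbf i}$, then $S_{\mathbf j}U$ lies within distance $2r(1+\operatorname{diam}U)$ of any given point of $S_{\mathbf i}K$. The sets $S_{\mathbf j}U$ with $\mathbf j\in\Sigma_r$ are disjoint and have volume at least $(r_{\min}r)^d\mathcal L^d(U)$. So each $A_{\mathbf i}$ meets at most $M$ of the $A_{\mathbf j}$, itself included, where $M$ does not depend on $r$.

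Let $r/2\le s\le r$, so that $s/r_{\mathbf i}\in J$ for $\mathbf i\in\Sigma_r$. Since $m_{\mathbf i,s}$ vanishes outside $A_{\mathbf i}$, the sum for $m_s(x)$ in (6.1) lies between its largest term and $M$ times that term. Hence $\varphi(m_s)\le M^{|q|}\sum_{\mathbf i\in\Sigma_r}\varphi(m_{\mathbf i,s})$. By (4.1) and (6.1), every Borel set $E$ satisfies
$$
\int_Ef_s\le M^{|q|}\max_{\mathbf i\in\Sigma_r}\omega\big(r_{\mathbf i}^{-d}\mathcal L^d(E\cap A_{\mathbf i})\big).\tag{6.2}
$$
Taking $E=\mathbb R^d$ shows that $C=\sup_{(0,1]}F$ is finite.

*Uniform continuity.* Fix $0<\varepsilon<1$. For $\frac12\le\theta<1$ put
$$
E(s,\theta)=\{x\mid m_{\theta s}(x)<(1-\varepsilon)m_s(x)\},\qquad
\eta(\theta)=\sup_{s\in J}\mathcal L^d(E(s,\theta)).
$$
If $\theta_n\to1$ and $s_n\to s$ in $J$, then the indicator functions of the sets $E(s_n,\theta_n)\subseteq B(K,r_{\min}^{-1})$ tend to $0$ almost everywhere, by Lemma 5.1. Dominated convergence and the compactness of $J$ show that $\eta(\theta)\to0$ as $\theta\to1$.

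Now let $0<r<1$ and $E=E(r,\theta)$. If $x\in E$, then (6.1) shows that $m_{\mathbf j,\theta r}(x)<(1-\varepsilon)m_{\mathbf j,r}(x)$ for some $\mathbf j\in\Sigma_r$. For this $\mathbf j$ we have $x\in A_{\mathbf j}\cap S_{\mathbf j}E(r/r_{\mathbf j},\theta)$. It follows that
$$
\mathcal L^d(E\cap A_{\mathbf i})\le Mr^d\eta(\theta)\qquad(\mathbf i\in\Sigma_r).
$$
On $E$ we apply (6.2) with $s=r$ and $s=\theta r$. At a point outside $E$ we have $m_{\theta r}=am_r$ for some $a\in[1-\varepsilon,1]$, and so $f_{\theta r}=\theta^{\beta-d}a^qf_r$. Therefore
$$
|F(\theta r)-F(r)|\le2M^{|q|}\,\omega\big(Mr_{\min}^{-d}\eta(\theta)\big)+C\max_{1-\varepsilon\le a\le1}|\theta^{\beta-d}a^q-1| .
$$
The right side does not depend on $r$. It tends to $0$ if we let first $\theta\to1$ and then $\varepsilon\to0$. $\square$

## 7. Proving that $Z(t)-\Pi(t)\to0$

Let $G$ be the closure of the group generated by $t_1,\dots,t_N$. Thus $G=\mathbb R$ in the non-arithmetic case, and $G=u\mathbb Z$ in the arithmetic case.

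**Proposition 7.1.** *Let $Z:[0,\infty)\to\mathbb R$ be any bounded, uniformly continuous function such that*
$$
Z(t)\le\sum_iw_iZ(t-t_i)\qquad(t\ge\tau).\tag{7.1}
$$
*Then $Z(t)-\Pi(t)\to0$ as $t\to\infty$, where $\Pi:\mathbb R\to\mathbb R$ is constant if $G=\mathbb R$, and is continuous and $u$-periodic if $G=u\mathbb Z$.*

*Proof.* Let $\ell$ be the upper limit of $Z(t)$ as $t\to\infty$ in $G$. We first show that $\ell$ is the limit along $G$.

*Claim 1. For every $s\ge0$, there is a point of $G\cap[s,s+\tau]$ at which $Z\ge\ell$.*

Let $a$ be the maximum of $Z$ on this non-empty compact set. If $Z\le a$ on $G\cap[s,v]$ with $v\ge s+\tau$, then (7.1) gives $Z\le a$ on $G\cap[s,v+\min_it_i]$. By induction $Z\le a$ on $G\cap[s,\infty)$, so $\ell\le a$.

*Claim 2. If $s_n\to\infty$ in $G$ and $Z(s_n)\to\ell$, then $Z(s_n-g)\to\ell$ for every non-negative integer combination $g$ of the $t_i$.*

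By (7.1),
$$
w_jZ(s_n-t_j)\ge Z(s_n)-\sum_{i\ne j}w_iZ(s_n-t_i).
$$
The lower limit of the right side is at least $w_j\ell$. Hence $Z(s_n-t_j)\to\ell$, and the claim follows by iteration.

Now let $\delta>0$. Choose a finite set $H$ of integer combinations of the $t_i$ such that every point of $G\cap[0,\tau]$ is within $\delta$ of $H$. Let $b=k(t_1+\dots+t_N)$, with $k\in\mathbb N$ so large that every element of $b+H$ is a non-negative integer combination.

Take any sequence $s_n\to\infty$ in $G$. Claim 1 provides $h_n\in G\cap[0,\tau]$ with $Z(s_n+b+h_n)\ge\ell$, and so $Z(s_n+b+h_n)\to\ell$. Claim 2 then gives
$$
Z(s_n+h_n-h)\to\ell\qquad\text{for each }h\in H.
$$
For each $n$, one of the finitely many points $s_n+h_n-h$ is within $\delta$ of $s_n$. Since $\delta$ is arbitrary and $Z$ is uniformly continuous, $Z(s_n)\to\ell$.

This proves the proposition if $G=\mathbb R$. If $G=u\mathbb Z$, apply what we have proved to the translates $Z(\cdot+v)$ with $v\ge0$. It follows that $\Pi(t)=\lim_nZ(t+nu)$ exists for all $t$, and $\Pi$ is $u$-periodic. The functions $Z(\cdot+nu)$ are equicontinuous, so the convergence is uniform on $[0,u]$. Thus $\Pi$ is continuous and $Z(t)-\Pi(t)\to0$. $\square$

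## 8. Proof of Theorem 2.1

The volumes are finite by Proposition 5.3. Let $Z(t)=F(e^{-t})$ for $t\ge0$. By Propositions 4.1 and 6.1, we may apply Proposition 7.1 to $Z$ if $q\le1$, and to $-Z$ if $q\ge1$. Thus $Z(t)-\Pi(t)\to0$, where $\Pi$ is constant in the non-arithmetic case and is continuous and $u$-periodic in the arithmetic case. It remains to identify $\Pi$.

Set $Z(t)=0$ for $t<0$, and define
$$
z(t)=Z(t)-\sum_iw_iZ(t-t_i).
$$
Then $z(t)=0$ for $t<0$, and $z(t)=e^{-\beta t}\lambda_q(e^{-t})$ for $t\ge0$. The function $z$ is bounded, and it has constant sign on $[\tau,\infty)$ by Proposition 4.1. So the convergence of the integral and the series below is automatically absolute.

Let $c$ be the mean value of $\Pi$. Each $t_i$ is a period of $\Pi$, so as $R\to\infty$,
$$
\int_0^Rz(t)\,dt=\sum_iw_i\int_{R-t_i}^RZ(t)\,dt\ \to\ c\sum_iw_it_i=c\,\chi_q .
$$
The substitution $r=e^{-t}$ shows that $c=c_q$. This proves (1). In both cases it also gives
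$$
M^{q,\beta}_{\mu,\mathrm{ave}}(K)=\lim_{R\to\infty}\frac1R\int_0^RZ(t)\,dt=c_q .
$$

In the arithmetic case write $t_i=k_iu$. For every $t\in\mathbb R$, as $n\to\infty$,
$$
u\sum_{k\le n}z(t+ku)=u\sum_iw_i\sum_{k=n-k_i+1}^nZ(t+ku)\ \to\ \chi_q\,\Pi(t).
$$
With $t=-\log r$, this says that $\Pi(-\log r)=\pi_q(r)$, which proves (2). $\square$

# Part 3: Proof of the Result from Section 3

## 9. Proof of Corollary 3.1

The measure $r^\beta\mathcal I^q_{\mu,r}$ has density $f_r$. Fix $n$, and for strings $\mathbf i$ of length $n$ put $f_{\mathbf i,r}=r^{\beta-d}\varphi(m_{\mathbf i,r})$. This function vanishes outside $B(S_{\mathbf i}K,r)$. By (4.1) and Theorem 2.1,
$$
\int f_{\mathbf i,r}=w_{\mathbf i}F(r/r_{\mathbf i})=w_{\mathbf i}F(r)+o(1)\qquad\text{as }r\searrow0 .
$$
As in Proposition 4.1, the function $f_r-\sum_{\mathbf i}f_{\mathbf i,r}$ has constant sign. Its $L^1$ norm is therefore the absolute value of its integral, which tends to $0$. Comparing term by term with $\nu_q=\sum_{\mathbf i}w_{\mathbf i}\,\nu_q\circ S_{\mathbf i}^{-1}$, we get
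$$
\limsup_{r\searrow0}\Big|\int gf_r-F(r)\int g\,d\nu_q\Big|\le C\max_{|\mathbf i|=n}\ \sup_{x,y\in S_{\mathbf i}K}|g(x)-g(y)|,
$$
where $C=\sup_{(0,1]}F$. Letting $n\to\infty$ proves (3.1). The two assertions with limit $c_q\nu_q$ follow from (3.1) and Theorem 2.1.

For the last assertion we divide (3.1) by $F(r)$, so we need $F$ to be bounded away from $0$ near $0$. If $q\ge0$, then with the notation of Section 6 we have $\varphi(m_r)\ge M^{-1}\sum_{\mathbf i\in\Sigma_r}\varphi(m_{\mathbf i,r})$. Hence $F(r)\ge M^{-1}\min_JF>0$.

If the SSC holds, then there is $r_0>0$ such that the tubes $B(S_iK,r)$ are disjoint for $r\le r_0$. For these $r$ we have $F(r)=\sum_iw_iF(r/r_i)$. Iterating this identity gives $F(r)\ge\min_{[r_0,r_0/r_{\min}]}F>0$. $\square$
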